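\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mm}{\mathcal{M}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Subconvexity without stationary phase]{Subconvexity for self-dual
$\GL(3)$ $L$-functions without stationary phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nunes's bound for the first moment of
$\GL(3)\times\GL(2)$ $L$-functions in short intervals, and hence of the exponent
$5/8$ for self-dual $\GL(3)$ $L$-functions in the $t$-aspect. Plancherel's
theorem takes the place of the stationary phase analysis in earlier proofs.
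\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of a known subconvexity bound in degree three. Fix
a self-dual Hecke--Maass cusp form $\phi$ for $\SL(3,\Zz)$, that is, the
symmetric square of a Hecke--Maass cusp form for $\SL(2,\Zz)$. The bound is
\[
L(1/2+it,\phi)\ll_{\phi,\epsilon}(1+|t|)^{5/8+\epsilon},
\]
and it is due to Nunes \cite{Nunes}. It followed the exponents $11/16$ of Li
\cite{Li} and $2/3$ of McKee, Sun and Ye \cite{MSY}. It has since been improved
to $3/5$ by Lin, Nunes and Qi \cite{LNQ} and to $4/7$ by Dasgupta, Leung and
Young \cite{DLY}. We do not recover these two improvements.

All of these results come from a first moment over Hecke--Maass cusp forms $f$
for $\SL(2,\Zz)$, in the manner of Conrey and Iwaniec \cite{CI}, together with
Lapid's theorem \cite{Lapid} that
\begin{equation}\label{positivity}
L(1/2,\phi\times f)\geq 0.
\end{equation}

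\subsection{Statement of the main result}

Let $f_j$ run through an orthonormal basis of Hecke--Maass cusp forms for
$\SL(2,\Zz)$, with Laplace eigenvalues $\frac14+t_j^2$ and $t_j>0$. A dash
restricts a sum to the even forms. Implied constants may depend on $\phi$ and
$\epsilon$.

\begin{thm}\label{main}
For all $\epsilon>0$ and $T,\Delta\geq1$,
\begin{multline}\label{mainbound}
\sideset{}{'}\sum_{|t_j-T|\leq\Delta}L(1/2,\phi\times f_j)
+\frac1{4\pi}\int_{T-\Delta}^{T+\Delta}|L(1/2+it,\phi)|^2\,dt\\
\ll (T+\Delta)^{1+\epsilon}\,(\Delta+T^{1/4}).
\end{multline}
In particular, the left-hand side is $O(\Delta T^{5/4+\epsilon})$ for
$1\leq\Delta\leq T^{5/4}$.
\end{thm}

The last assertion is \cite[Theorem 1.1]{Nunes}. No upper limit for $\Delta$ is
printed there, but one is tacit: the proof works in the range
$|t-T|\ll T^{1-2\epsilon}$, and for $\Delta\geq T$ the moment has a main term of
size about $\Delta^2$, which overtakes $\Delta T^{5/4}$ at $\Delta=T^{5/4}$.

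\begin{cor}\label{subconvex}
For every $j$ and every real $t$,
\[
L(1/2,\phi\times f_j)\ll t_j^{5/4+\epsilon},\qquad
L(1/2+it,\phi)\ll(1+|t|)^{5/8+\epsilon}.
\]
\end{cor}

The hard step in the existing proofs is archimedean. The shortest treatment known
to us is \cite{LNQ}, which already removes the character sums of \cite{Nunes}.
Both papers start from an approximate functional equation, meet the two Bessel
transforms of the Kuznetsov formula, and insert an asymptotic expansion of the
$\GL(3)$ Bessel kernel. They then import Young's stationary phase analysis
\cite[\S\S7--8]{Young} of the resulting multiple integrals. Ganguly, Humphries,
Lin and Nunes \cite{GHLN} work with an exact formula instead, and estimate its
weight function by stationary phase in several variables.

The proof below has no such step. Its estimates for special functions come from
two tabulated integrals and Stirling's formula for $|\Gamma|$, and no phase is
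ever computed. The results that we quote are \eqref{positivity} and the standard
facts of Section~\ref{prelim}.

\subsection{Outline of the proof}

By positivity it is enough to treat a window of length $M=T^{1/4}$. We apply the
opposite-sign Kuznetsov formula to a multiple of
\[
x^{2k}K_{2iT}(x),\qquad k=M^2.
\]
Both its Mellin transform and its spectral transform are products of gamma
functions. The latter is positive, and has size $1/M$ on the window. One
application of the Voronoi formula shows that the weighted moment equals a main
term of size $T$ plus
\begin{equation}\label{dual}
\frac1{2\pi}\int_{\Rr}H(t)L(1/2+it,\phi)\zeta(1/2-it)\,dt.
\end{equation}
We have to bound this by $T^{1+\epsilon}$.

The weight $H$ is a sum of Mellin transforms of two functions $e(\pm x)w(x)$.
Roughly, $w$ lives on $x\leq X=T/M^3$, and its own Mellin transform is bounded
and lives on $|t|\leq U=T/M$. To find the true size of $H$ one must study how the
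oscillations of $e(\pm x)$ and $w(x)$ interact. We avoid this. Multiplication by
$e(\pm x)$ is unitary, so $\|H\|_2^2\ll U$. A crude argument gives
$\|H\|_\infty^2\ll X\log T$. Hence $\|H\|_4^4\ll UX\log T$. By H\"older's
inequality and the fourth moment of $\zeta$, the integral \eqref{dual} is
\[
\ll T^\epsilon(UX)^{1/4}\,U^{3/4}\,U^{1/4}=T^{3/2+\epsilon}M^{-2}=T^{1+\epsilon}.
\]
The crude step costs the factor $X^{1/4}$. This accounts for the difference
between the exponent $5/8$ and the exponent $3/5$ of \cite{LNQ}.

Several ingredients are borrowed. Lengthening the window and reading the Voronoi
formula backwards are ideas of \cite{LNQ}; for the latter see also \cite{BLM}.
The use of the opposite-sign formula alone, when odd forms have vanishing central
values, is familiar from Motohashi's book \cite{Mot}. The identity leading to
\eqref{dual} is a version of the reciprocity formula of Kwan \cite{Kwan} and of
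Humphries and Khan \cite{HK}, itself an analogue of Motohashi's formula. We prove
the case that we need by analytic continuation, as in \cite{BK,HK,GHLN}. The two
points that we have not seen elsewhere are the use of the test function above,
with $k$ large, to cut out a short window, and the observation that a soft $L^4$
bound for $H$ suffices.

\section{Preliminaries}\label{prelim}

We write $e(x)=e^{2\pi ix}$ and $\theta=x\frac{d}{dx}$. For a function $v$ on
$(0,\infty)$ we put
\[
\widehat v(z)=\int_0^\infty v(x)x^{z}\,\frac{dx}{x},\qquad
\|v\|^2=\int_0^\infty|v(x)|^2\,\frac{dx}{x}.
\]
Thus $\widehat{\theta v}(z)=-z\widehat v(z)$, and Plancherel's theorem reads
$\int_\Rr|\widehat v(it)|^2dt=2\pi\|v\|^2$.

\subsection{Maass forms and Eisenstein series}

Write
\[
f_j(x+iy)=y^{1/2}\sum_{n\neq0}\rho_j(n)K_{it_j}(2\pi|n|y)e(nx),
\]
and let $\nu_j$ be $1$ or $-1$ according as $f_j$ is even or odd. For its Hecke
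eigenvalues we need only the trivial bound $\lambda_j(n)\ll n^{1/2+\epsilon}$.
The Hecke eigenvalues of the Eisenstein series are
$\eta_t(n)=\sum_{ad=n}(a/d)^{it}$. The spectral weights
\[
\omega_j=\frac{|\rho_j(1)|^2}{\cosh\pi t_j},\qquad
\omega(t)=\frac1{\pi|\zeta(1+2it)|^2}
\]
grow at most polynomially. By \cite[Theorem 2]{Iwaniec} and
\cite[Theorem 3.5]{Titchmarsh},
\begin{equation}\label{weights}
\omega_j\gg t_j^{-\epsilon},\qquad \omega(t)\gg t^{-\epsilon}\quad(t\geq1).
\end{equation}

\subsection{Kuznetsov formula}

We use only the opposite-sign formula \cite[Theorem 2.5]{Mot}. As usual,
$S(m,n;c)$ is the Kloosterman sum.

\begin{lem}\label{kuznetsov}
Let $B$ be smooth on $(0,\infty)$, with $B^{(\ell)}(x)\ll\min(x,1/x)^{10}$ for
$0\leq\ell\leq5$, and put
\begin{equation}\label{hdef}
h(t)=2\cosh(\pi t)\int_0^\infty B(x)K_{2it}(x)\,\frac{dx}{x}.
\end{equation}
Then for $n\geq1$,
\[
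\sum_j\nu_j\omega_jh(t_j)\lambda_j(n)+\int_\Rr\omega(t)h(t)\eta_t(n)\,dt
=\sum_{c\geq1}\frac{S(-1,n;c)}{c}B\Big(\frac{4\pi\sqrt n}{c}\Big).
\]
\end{lem}

\subsection{$\GL(3)$ Maass forms and $L$-functions}

A reference for the following facts is \cite{Goldfeld}. The coefficients
$A(n,m)=A(m,n)$ of $\phi$ are real, and $\sum_{m^2n\leq x}A(n,m)^2\ll x$. The
Langlands parameters of $\phi$ are $(\alpha_1,\alpha_2,\alpha_3)=(\mu,0,-\mu)$.
Here $\mu\in i\Rr$, because $\SL(2,\Zz)$ has no exceptional eigenvalues. For
$\Re s>1$ we have $L(s,\phi)=\sum_nA(1,n)n^{-s}$, and for $\Re s>3/2$ we have the
absolutely convergent expansions
\begin{equation}\label{series}
\begin{split}
L(s,\phi\times f_j)&=\sum_{m,n\geq1}\frac{A(n,m)\lambda_j(n)}{(m^2n)^s},\\
L(s+it,\phi)L(s-it,\phi)&=\sum_{m,n\geq1}\frac{A(n,m)\eta_t(n)}{(m^2n)^s}.
\end{split}
\end{equation}
These functions are entire. In vertical strips they grow at most polynomially in
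$s$, $t_j$ and $t$. The root number of $L(s,\phi\times f_j)$ is $\nu_j$, so
\begin{equation}\label{odd}
L(1/2,\phi\times f_j)=0\quad\text{if $f_j$ is odd.}
\end{equation}

We also need two classical mean values. For $Y\geq1$,
\begin{equation}\label{means}
\int_{-Y}^Y|L(1/2+it,\phi)|^2dt\ll Y^{3/2+\epsilon},\qquad
\int_{-Y}^Y|\zeta(1/2+it)|^4dt\ll Y^{1+\epsilon};
\end{equation}
see \cite[\S1.5]{LNQ} or \cite[\S3.1]{DLY}, and \cite[Chapter VII]{Titchmarsh}.
Both come from the mean value theorem for Dirichlet polynomials, applied to the
usual approximations of $L(s,\phi)$ and $\zeta(s)^2$ by sums of lengths
$Y^{3/2+\epsilon}$ and $Y^{1+\epsilon}$. For individual values they give only the
convexity bounds.

\subsection{Voronoi summation formula}

Let $\Gamma_\Rr(z)=\pi^{-z/2}\Gamma(z/2)$, and for $\kappa\in\{0,1\}$ let
\[
\gamma_\kappa(z)=\prod_{r=1}^3
\frac{\Gamma_\Rr(z+\kappa+\alpha_r)}{\Gamma_\Rr(1-z+\kappa-\alpha_r)},\qquad
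G^\pm(z)=\frac{\gamma_0(z)\mp i\gamma_1(z)}2.
\]
The functions $G^\pm$ are holomorphic for $\Re z>0$. By Stirling's formula,
\begin{equation}\label{Gbound}
G^\pm(\sigma+it)\ll(1+|t|)^{3\sigma-3/2},
\end{equation}
locally uniformly in $\sigma>0$. The functional equation of $\phi$ is
\begin{equation}\label{FE}
L(1-z,\phi)=\gamma_0(z)L(z,\phi)=\big(G^+(z)+G^-(z)\big)L(z,\phi).
\end{equation}
Since $\alpha_2=0$ we have $\gamma_0(1)=0$, and so $L(0,\phi)=0$.

\begin{lem}\label{voronoi}
For each $q\geq1$, the series
\[
D_q(s)=\sum_{m\mid q}\sum_{n\geq1}\frac{mA(n,m)S(-1,n;q/m)}{(m^2n)^s}
\qquad(\Re s>1)
\]
extends to an entire function of polynomial growth in vertical strips. For
$\Re z>1$,
\[
D_q(1-z)=q^{3z-1}\sum_\pm G^\pm(z)\sum_{n\geq1}\frac{A(1,n)e(\pm n/q)}{n^z}.
\]
\end{lem}

This is the formula of Miller and Schmid \cite{MS}, in the Dirichlet series form
of \cite[\S4]{BK}, read from right to left as in \cite[\S2.3]{LNQ}. To reverse
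it, add and subtract the formulae for the twists $e(n/q)$ and $e(-n/q)$, and use
$\gamma_\kappa(z)\gamma_\kappa(1-z)=1$.

\section{Initial steps for Theorem \ref{main}}

Let $T$ be sufficiently large, and set
\[
M=T^{1/4},\quad k=M^2=T^{1/2},\quad U=T/M=T^{3/4},\quad X=U^3/T^2=T^{1/4}.
\]

\subsection{The test function}

We choose
\[
B(x)=\frac{2(x/2)^{2k}K_{2iT}(x)}{|\Gamma(k+iT)|^2}.
\]
As $k$ is large, Lemma \ref{kuznetsov} applies to $B$. The formula
\cite[6.561.16]{GR} for the Mellin transform of a $K$-Bessel function gives
\begin{equation}\label{Bmellin}
B(4\pi\sqrt y)=\frac1{2\pi i}\int_{(0)}b(u)y^{-u}du,\quad
b(u)=\frac{\Gamma(k+u+iT)\Gamma(k+u-iT)}{(2\pi)^{2u}\,|\Gamma(k+iT)|^2}.
\end{equation}
The formula \cite[6.576.4]{GR} for a product of two $K$-Bessel functions
evaluates \eqref{hdef} as
\[
h(t)=\frac{\cosh(\pi t)\,\big|\Gamma(k+i(t+T))\Gamma(k+i(t-T))\big|^2}
{2\,\Gamma(2k)\,|\Gamma(k+iT)|^2}\qquad(t\in\Rr).
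\]
Thus $h$ is positive and $b$ is holomorphic for $\Re u>-k$. For fixed $T$, the
function $h$ decays exponentially, and so does $b$ in vertical strips. The next
lemma gives the estimates that must be uniform in $T$.

\begin{lem}\label{stirling}
\begin{enumerate}[(i)]
\item If $|t-T|\leq M$, then $h(t)\asymp1/M$.
\item If $|\sigma|\leq3$ and $t\in\Rr$, then
$b(\sigma+it)\ll T^{2\sigma}e^{-|t|/U}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $a=k+\sigma-\frac12$. Stirling's formula says that
$\log\Gamma(z+\frac12)=z\log z-z+O(1)$ for $\Re z\geq1$. Hence, uniformly for
real $y$,
\[
|\Gamma(k+\sigma+iy)|\asymp e^{g(y)},\qquad g(y)=a\log|a+iy|-y\arctan(y/a)-a.
\]
The function $g$ is even, and $g'(y)=-\arctan(y/a)$. For $y\asymp T$ we have
$g(y)=a\log y-\pi y/2+O(k^3/T^2)$, so that
\begin{equation}\label{largey}
|\Gamma(k+\sigma+iy)|\asymp y^{k+\sigma-1/2}e^{-\pi y/2}\qquad(y\asymp T).
\end{equation}

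(i) Take $\sigma=0$. Since $|g'(y)|\leq|y|/a$ and $M^2=k$, we have
$|\Gamma(k+i(t-T))|\asymp\Gamma(k)$. Also
$\Gamma(k)^2/\Gamma(2k)\asymp4^{-k}k^{-1/2}$. With \eqref{largey} this gives
\[
h(t)\asymp\Big(\frac{t+T}{T}\Big)^{2k-1}\frac{\Gamma(k)^2}{\Gamma(2k)}
\asymp\frac1M\Big(1+\frac{t-T}{2T}\Big)^{2k-1}\asymp\frac1M,
\]
the last step because $kM\leq T$.

(ii) By \eqref{largey}, $b(\sigma)\asymp T^{2\sigma}$. So for $t\geq0$,
\[
|b(\sigma\pm it)|\asymp T^{2\sigma}e^{-\psi(t)},\qquad
\psi(t)=2g(T)-g(T+t)-g(T-t).
\]
Here $\psi(0)=0$, and
\[
\psi'(t)=\int_{T-t}^{T+t}\frac{a\,dy}{a^2+y^2}
\]
is non-negative and increasing. As $T\to\infty$ we have
$\psi'(U)\sim2Uk/T^2=2/U$. Therefore $\psi(t)\geq t/U-1$ for all $t\geq0$.
\end{proof}

The moment that we study is the value at $s=1/2$ of the entire function
\[
\Mm(s)=\sum_j\nu_j\omega_jh(t_j)L(s,\phi\times f_j)
+\int_\Rr\omega(t)h(t)L(s+it,\phi)L(s-it,\phi)\,dt.
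\]
At that point the odd forms drop out by \eqref{odd}, and all that remains is
non-negative by \eqref{positivity}. Write $\mathcal S(T,\Delta)$ for the
left-hand side of \eqref{mainbound}. Then \eqref{weights} and Lemma
\ref{stirling}(i) give
\begin{equation}\label{reduction}
\mathcal S(T,M)\ll MT^\epsilon\,\Mm(1/2).
\end{equation}

\subsection{Applying the Kuznetsov and Voronoi formulae}

For $|s|<3$ and $x>0$, define
\[
W_s^\pm(x)=\frac1{2\pi i}\int_{(2)}b(1-s-z)G^\pm(z)x^{-z}dz,\qquad
F_s(x)=\sum_\pm e(\pm x)W_s^\pm(x).
\]

\begin{prop}\label{reciprocity}
With $H(t)=\widehat F_{1/2}(1/2+it)$, we have
\[
\Mm(1/2)=b(1/2)L(1,\phi)
+\frac1{2\pi}\int_\Rr H(t)L(1/2+it,\phi)\zeta(1/2-it)\,dt.
\]
\end{prop}

\begin{proof}
In this proof the implied constants may depend on $T$. Moving the contour that
defines $W_s^\pm$ gives, uniformly in $|s|<3$,
\begin{equation}\label{Wdecay}
\theta^\ell W_s^\pm(x)\ll_{\ell,\sigma}x^{-\sigma}
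\qquad(\ell\geq0,\ 0<\sigma\leq20).
\end{equation}
Hence $\theta^\ell F_s(x)\ll(1+x)^\ell x^{-\sigma}$. It follows that
$\widehat F_s(z)$ is holomorphic in both variables for $0<\Re z<10$. Ten
integrations by parts give $\widehat F_s(z)\ll|z|^{-10}$ for
$1/2\leq\Re z\leq3$. In the same strip $L(z,\phi)\zeta(2s-z)\ll|z|^5$ when
$\Re s\geq1/2$ and $|z|$ is large. This justifies the contour shifts involving
$\widehat F_s$ below.

First let $3/2<s<2$. Insert \eqref{series} and apply Lemma \ref{kuznetsov}:
\[
\Mm(s)=\sum_{m,n,c\geq1}\frac{A(n,m)}{(m^2n)^s}\,\frac{S(-1,n;c)}{c}\,
B\Big(\frac{4\pi\sqrt n}{c}\Big).
\]
The triple sum converges absolutely, since $|S(-1,n;c)|\leq c$ and
$B(x)\ll x^{1+\epsilon}$. Group its terms according to $q=mc$. As
$n/c^2=m^2n/q^2$, formula \eqref{Bmellin} yields
\[
\Mm(s)=\sum_{q\geq1}\frac1{2\pi i}\int_{(0)}b(u)q^{2u-1}D_q(s+u)\,du.
\]
In each integral substitute $u=1-s-z$, move to the line $\Re z=2$, and apply
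Lemma \ref{voronoi}. No pole is crossed, and the powers of $q$ combine to
$q^{z-2s}$. Therefore
\[
\Mm(s)=\sum_{q,n\geq1}\frac{A(1,n)}{q^{2s}}F_s\Big(\frac nq\Big)
=\frac1{2\pi i}\int_{(2)}\widehat F_s(z)L(z,\phi)\zeta(2s-z)\,dz.
\]
The second equality is Mellin inversion, with absolute convergence because
$2s-2>1$. Moving to $\Re z=3$, across the pole at $z=2s-1$, we obtain
\begin{equation}\label{continued}
\Mm(s)=\widehat F_s(2s-1)L(2s-1,\phi)
+\frac1{2\pi i}\int_{(3)}\widehat F_s(z)L(z,\phi)\zeta(2s-z)\,dz.
\end{equation}
Both sides are holomorphic in the region $1/2<\Re s<2$, $|s|<3$, so
\eqref{continued} holds there.

Now let $s$ decrease to $1/2$. The integral is continuous at $s=1/2$. At that
point its contour can be moved to $\Re z=1/2$ without crossing a pole, which
gives the integral in the statement. For the other term, we have
$\widehat{W}{}_s^\pm(z)=b(1-s-z)G^\pm(z)$, so \eqref{FE} gives
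\begin{multline*}
\widehat F_s(z)L(z,\phi)=b(1-s-z)L(1-z,\phi)\\
+L(z,\phi)\sum_\pm\int_0^\infty(e(\pm x)-1)W_s^\pm(x)x^z\,\frac{dx}x.
\end{multline*}
By \eqref{Wdecay}, $(e(\pm x)-1)W_s^\pm(x)\ll\min(x^{1/2},x^{-1})$. Thus the last
integrals stay bounded as $z=2s-1$ tends to $0$. Since $L(0,\phi)=0$, the first
term of \eqref{continued} tends to $b(1/2)L(1,\phi)$.
\end{proof}

\section{Treatment of the weight $H$}

From here on, implied constants are again independent of $T$. Put
$P(t)=1+|t|/U$.

\begin{lem}\label{L4}
We have
\[
\int_\Rr|H(t)|^4P(t)^6\,dt\ll UX\log T=T\log T.
\]
\end{lem}

\begin{proof}
Fix a sign, and put
\[
w(x)=x^{1/2}W_{1/2}^\pm(x),\qquad v(x)=e(\pm x)w(x).
\]
Then $H(t)$ is the sum of $\widehat v(it)$ over the two signs. So it suffices to
prove
\begin{equation}\label{twobounds}
\int_\Rr|\widehat v(it)|^2P(t)^6\,dt\ll U\qquad\text{and}\qquad
\sup_{t\in\Rr}|\widehat v(it)|^2\ll X\log T.
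\end{equation}
We have $\widehat w(z)=b(-z)G^\pm(1/2+z)$. For $r=0,1,2,3$, Lemma
\ref{stirling}(ii) and \eqref{Gbound} give
\begin{equation}\label{wbound}
\widehat w(r+it)\ll T^{-2r}(1+|t|)^{3r}e^{-|t|/U}\ll X^re^{-|t|/(2U)}.
\end{equation}
This is the only estimate for $w$ that we use.

\emph{The mean square.} The Mellin transform of $x^r\theta^\ell w$ is
$(-z-r)^\ell\widehat w(z+r)$. By Plancherel's theorem, \eqref{wbound} and
$X\leq U$,
\[
\|x^r\theta^\ell w\|\ll X^rU^{\ell+1/2}\leq U^{r+\ell+1/2}\qquad(r+\ell\leq3).
\]
Now $|v|=|w|$ and $|\theta^3v|=|(\theta\pm2\pi ix)^3w|$. The operator
$(\theta\pm2\pi ix)^3$ is a fixed linear combination of the $x^r\theta^\ell$ with
$r+\ell\leq3$. Hence
\[
\int_\Rr|\widehat v(it)|^2P(t)^6\,dt\ll\|v\|^2+U^{-6}\|\theta^3v\|^2\ll U.
\]

\emph{The supremum.} Write $v=w+Rw_1$, where
\[
R(x)=\frac{e(\pm x)-1}{1+x^2/X^2},\qquad w_1(x)=(1+x^2/X^2)\,w(x).
\]
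By \eqref{wbound}, both $\widehat w(it)$ and
$\widehat w_1(it)=\widehat w(it)+X^{-2}\widehat w(2+it)$ are $O(1)$. The Mellin
transform turns products into convolutions, so
\[
\widehat v(it)=\widehat w(it)
+\frac1{2\pi}\int_\Rr\widehat R(iy)\,\widehat w_1(it-iy)\,dy
\ll1+\int_\Rr|\widehat R(iy)|\,dy.
\]
From the definition, $R(x)\ll\min(x,1,X^2/x^2)$ and
$\theta R(x)\ll\min(x,X^2/x)$. Thus $\|R\|^2\ll\log T$ and
$\|\theta R\|^2\ll X^2$. As in the Carlson--Beurling inequality, we apply
Cauchy--Schwarz and then Plancherel:
\begin{align*}
\Big(\int_\Rr|\widehat R(iy)|\,dy\Big)^2
&\leq\pi X\int_\Rr|\widehat R(iy)|^2\Big(1+\frac{y^2}{X^2}\Big)dy\\
&\ll X\|R\|^2+X^{-1}\|\theta R\|^2\ll X\log T.
\end{align*}
This proves \eqref{twobounds}.
\end{proof}

\section{H\"older's inequality and end of the proof}

Summing \eqref{means} over $Y=U,2U,4U,\dots$ gives
\[
\int_\Rr\frac{|L(1/2+it,\phi)|^2}{P(t)^2}\,dt\ll U^{3/2+\epsilon},\qquad
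\int_\Rr\frac{|\zeta(1/2+it)|^4}{P(t)^2}\,dt\ll U^{1+\epsilon}.
\]
Write the integrand in Proposition \ref{reciprocity} as
$(HP^{3/2})(LP^{-1})(\zeta P^{-1/2})$, and apply H\"older's inequality with
exponents $4,2,4$. Lemma \ref{L4} bounds the first factor, and $b(1/2)\ll T$ by
Lemma \ref{stirling}(ii). We find that
\[
\Mm(1/2)\ll T+T^\epsilon\,T^{1/4}\,U^{3/4}\,U^{1/4}\ll T^{1+\epsilon}.
\]
By \eqref{reduction},
\begin{equation}\label{window}
\mathcal S(T,T^{1/4})\ll T^{5/4+\epsilon}.
\end{equation}
This is trivial for bounded $T$, so it holds for all $T\geq1$.

It remains to pass to general $\Delta$, using positivity. If
$1\leq\Delta\leq T/2$, cover $[T-\Delta,T+\Delta]$ by $O(1+\Delta T^{-1/4})$
windows of the type \eqref{window} with centres $\asymp T$. This gives
$\mathcal S(T,\Delta)\ll T^{1+\epsilon}(\Delta+T^{1/4})$. In particular
$\mathcal S(Y,Y/2)\ll Y^{2+\epsilon}$ for $Y\geq2$. If $\Delta>T/2$, the interval
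lies in $[-3\Delta,3\Delta]$. Since $|L(1/2+it,\phi)|$ is even in $t$, summing
over dyadic $Y\ll\Delta$ gives $\mathcal S(T,\Delta)\ll\Delta^{2+\epsilon}$.
Theorem \ref{main} follows.\qed

\begin{proof}[Proof of Corollary \ref{subconvex}]
The first bound follows from \eqref{window}, \eqref{positivity} and \eqref{odd}.
For the second we use a standard device (compare \cite[Lemma 3]{HB}). Let $T$ be
large and $\delta=1/\log T$. Then $L(s,\phi)^2$ is the residue of
$L(s+u,\phi)^2e^{u^2}/u$ at $u=0$. Take $s=1/2+iT$, integrate along the lines
$\Re u=\pm\delta$, and use \eqref{FE} on the left-hand line. This gives
\[
|L(1/2+iT,\phi)|^2\ll1+\log T\max_{|y-T|\leq\log T}|L(1/2+\delta+iy,\phi)|^2.
\]
Next take $s=1/2+\delta+iy$ and the lines $\Re u=-\delta$ and $\Re u=1$. This
gives
\[
|L(1/2+\delta+iy,\phi)|^2\ll1+\log T\int_{|t-y|\leq\log T}|L(1/2+it,\phi)|^2dt.
\]
By \eqref{window}, the last integral is $O(T^{5/4+\epsilon})$.
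\end{proof}

\end{document}
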